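# A sharp stabilization threshold for Mecke's invariant measure equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli and Haji-Mirsadeghi showed that a Cesàro limit of the laws of a stationary point process, seen from the iterates of a point-map, solves Mecke's invariant measure equation. They assume that such a limit exists and that the dynamics is continuous at it. We remove both assumptions for rapidly mixing point processes in $\mathbb R^d$ and Borel point-maps whose stabilization radius has Palm tail $o(r^{-d})$. This condition is optimal in every dimension. With tail $O(r^{-d})$, the point-map-probability of the Poisson process can fail to exist, and it can equal any prescribed probability measure.

## 1. Introduction

### Setting

Let $\mathbf N^0$ be the Polish space of locally finite counting measures on $\mathbb R^d$, $d\ge1$, with an atom at the origin, under the vague topology. Write $|\cdot|$ for the sup norm, $B_r=[-r,r]^d$, and $\theta_x\phi=\phi-x$. Let $\mathcal F_r$ be the σ-field on $\mathbf N^0$ generated by the restriction to $B_r$.

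Throughout, $\Phi$ is a simple stationary point process of intensity $\lambda\in(0,\infty)$. With $\Lambda_0=[-\frac12,\frac12)^d$, its Palm distribution is
$$P_0(A)=\lambda^{-1}\,\mathbb E\sum_{x\in\Phi\cap\Lambda_0}\mathbf 1_A(\theta_x\Phi).$$

A *point-map* is a Borel map $f:\mathbf N^0\to\mathbb R^d$ that depends only on the support and satisfies $f(\phi)\in\phi$. Its *point-shift* sends $x\in\phi$ to $x+f(\theta_x\phi)$. Put
$$T\phi=\theta_{f(\phi)}\phi,\qquad P_n=T^n_*P_0,\qquad \mu_n=\frac1n\sum_{i=0}^{n-1}P_i .$$
Following [1], the weak limit points of $(P_n)$ are the *$f$-probabilities*, and *Mecke's invariant measure equation* is
$$T_*Q=Q. \tag{1}$$
We call $f$ *evaporating* if, $P_0$-a.s., the origin does not have preimages of all orders under the point-shift.

### Previous results

Mecke [2] proved that $P_0$ solves (1) when the point-shift is bijective. For other point-shifts, Baccelli and Haji-Mirsadeghi [1] proved the following.

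* **Theorem 2.19 of [1].** If a subsequence of $(\mu_n)$ converges to $Q$, and $T_*$ is continuous at $Q$, then $Q$ solves (1).
* **Theorem 2.16 of [1].** If $f$ is evaporating, $P_n\to Q$, and $Q$ solves (1), then $Q\perp P_0$.

These hypotheses concern the unknown limit $Q$. In [1], convergence and invariance are proved for 1-periodic point-maps, and for almost surely continuous point-maps with an i.i.d. regeneration structure. The second class contains the strip and cone point-maps of the planar Poisson process.

Later work includes Roy Choudhury's extension to unimodular networks [3, Chapter 4], whose singularity result again assumes convergence and continuity. Renewal structures are known for particular Poisson models, such as the directed spanning forest [4]. Baccelli and Khezeli [5] prove ergodicity and tail triviality for classes of models in which the orbit is a Markov chain. To my knowledge, the two theorems above have remained the best general results on (1) for evaporating point-maps.

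### New results

A *stopping radius* is a Borel map $R:\mathbf N^0\to[0,\infty]$ with $\{R\le r\}\in\mathcal F_r$ for all $r$. It is a *stabilization radius of $f$* if, in addition, $f\mathbf 1_{\{R\le r\}}$ is $\mathcal F_r$-measurable for all $r$. In that case $|f|\le R$, because $R(\phi)\le r$ implies $f(\phi)=f(\phi|_{B_r})\in B_r$.

We call $\Phi$ *rapidly mixing* if both of the following hold.

* $\mathbb E\,\Phi(\Lambda_0)^p<\infty$ for some $p>d+1$.
* There is $b\ge0$ such that for every $M$ there is $C_M$ with
$$|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|\le C_M\,w^b\,t^{-M}. \tag{2}$$
Here $w\ge t\ge1$, and $A,A'$ are any events determined by $\Phi$ in two Borel sets that are at distance at least $t$ and lie in a common cube of side $w$.

Poisson processes are rapidly mixing. So are the Ginibre process and many other determinantal processes (Section 6).

**Theorem 1.** *Let $\Phi$ be rapidly mixing. Let $f$ have a stabilization radius $R$ with*
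$$P_0(R>r)=o(r^{-d})\qquad(r\to\infty), \tag{3}$$
*as is the case if $\int R^d\,dP_0<\infty$. Then:*

*(a) The sequence $(\mu_n)$ is tight, and at least one $f$-probability exists.*

*(b) Every limit point $Q=\lim_j\mu_{n_j}$ solves (1). Moreover $Q(R<\infty)=1$, and for each $s$ we have $Q\ll P_0$ on $\mathcal F_s$ and $\mu_{n_j}(A)\to Q(A)$ for all $A\in\mathcal F_s$.*

*(c) If $f$ is evaporating, every such $Q$ is singular with respect to $P_0$.*

*In particular, if $(P_n)$ converges, its limit satisfies (b) and (c).*

No continuity, tightness, regeneration or preferred direction is assumed. The only hypothesis on $f$ concerns a single step under the known measure $P_0$.

The next theorem shows that $o$ cannot be replaced by $O$ in (3).

**Theorem 2.** *Let $\Phi$ be the unit-intensity Poisson process on $\mathbb R^d$, $d\ge 1$, and let $Q$ be any probability measure on $\mathbf N^0$. There is an evaporating point-map, with a stabilization radius satisfying $P_0(R>r)=O(r^{-d})$, such that $P_n\to Q$ weakly.*

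*There is also such a point-map for which neither $(P_n)$ nor $(\mu_n)$ has a limit point. For all these maps, $R=\infty$ almost surely under every solution of (1).*

Taking $Q=P_0$ gives an evaporating point-map whose unique $f$-probability is the Palm distribution itself. It is neither a solution of (1) nor singular with respect to $P_0$. Thus each of (a), (b) and (c) can fail at tail $O(r^{-d})$. It also follows that the invariance hypothesis of [1, Theorem 2.16], which is left out of the summary in the introduction of [1], cannot be dropped in general.

### Method

The main estimate, Proposition 4, says that a self-avoiding path with steps bounded by $R$ spends little time at points where $R$ is large. It is in the spirit of greedy animal and greedy path bounds [6, 7]. Here, however, the weights are dependent, and they also set the allowed step lengths.

The decomposition into islands in Lemma 3 follows an idea of Gács [8]. Absolute continuity of limiting empirical measures along paths has precedents in first-passage percolation [9]. Hierarchies of sparse marker points, which we use for Theorem 2, appear in Holroyd and Peres [10].

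## 2. Points with a large radius are sparse

In Sections 2–4, $\Phi$ is rapidly mixing. Call a stopping radius *light* if it satisfies (3). The maximum of two light stopping radii is a light stopping radius. Any $\mathcal F_s$-measurable function that is everywhere at least $s$ is a stopping radius.

Fix a light stopping radius $R$ and an odd integer $L\ge3$. For $k\ge0$, let $\mathcal D_k$ be the partition of $\mathbb R^d$ into the cubes $L^k(z+\Lambda_0)$, $z\in\mathbb Z^d$. We call $z$ the index of the cube. These partitions are nested. Let $\Lambda_k=L^k\Lambda_0$, and let $N_k(\Gamma)$ be the number of cubes of $\mathcal D_k$ that meet a set $\Gamma$. Put
$$E_k=\{x\in\Phi:R(\theta_x\Phi)>L^k\},\qquad \delta_k=\lambda L^{dk}P_0(R>L^k).$$
The sets $E_k$ decrease, and $\delta_k\to0$. A cube of side $L^{k+u}$ meets $E_k$ with probability at most $L^{du}\delta_k$.

**Lemma 3.** *Let $\beta,\eta\in(0,1)$. There is $k_0$ such that the following holds with probability tending to $1$ as $J\to\infty$. For all $k_0\le k\le J$ and all $\Gamma\subset E_k\cap\Lambda_J$,*
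$$L^{\beta k}N_k(\Gamma)\le\eta\max_{k<m\le J}L^{\beta m}N_m(\Gamma), \tag{4}$$
*where an empty maximum is $0$.*

*Proof.* Choose an integer $q\ge(d+1)/\beta$, and put
$$a=dq+1,\qquad s=qa+1,\qquad H=2^ds,\qquad M=q(b+ds+a)+1 .$$
Let $t_i=q^{i-1}t_1$ and $\ell_i=L^{t_i}$, so that $\ell_{i+1}=\ell_i^q$. With $C'=s\,2^b3^MC_M$, take the integer $t_1$ so large that
$$\ell_1\ge1+C',\qquad H\sum_{i\ge1}\ell_i^{-1}\le\eta .$$
Then choose $k_0$ so that $\ell_1^d\delta_k\le\ell_1^{-a}$ for all $k\ge k_0$.

Fix $k\ge k_0$, and call the cubes of $\mathcal D_{k+t_i}$ *$i$-cubes*. A 1-cube is *heavy* if it meets $E_k$. An $(i+1)$-cube is *heavy* if it contains at least $H$ heavy $i$-cubes. Since $R$ is a stopping radius, whether a cube is heavy is determined by $\Phi$ in its closed $L^k$-neighbourhood.

Let $\pi_i$ be the probability that a given $i$-cube is heavy. We claim that
$$\pi_i\le\ell_i^{-a}. \tag{5}$$
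This holds for $i=1$ by the choice of $k_0$.

A heavy $(i+1)$-cube contains $s$ heavy $i$-cubes whose indices are congruent modulo 2. Their $L^k$-neighbourhoods are at mutual distance at least $\ell_iL^k/3$ and lie in a cube of side $2\ell_{i+1}L^k$. There are at most $\ell_i^{qds}$ choices of these $s$ cubes. Applying (2) $s-1$ times, and using $M\ge b$ and (5) for $i$, we get
$$\pi_{i+1}\le\ell_i^{qds}\big(\pi_i^s+C'\ell_i^{qb-M}\big)\le(1+C')\,\ell_i^{-qa-1}\le\ell_{i+1}^{-a}.$$
This proves (5).

Now let $u=J-k\ge t_1$, and choose $i$ with $t_i\le u<t_{i+1}$. The probability that $\Lambda_J$ contains a heavy $i$-cube is at most
$$\ell_{i+1}^d\pi_i\le\ell_i^{-1}\le L^{-u/q}.$$

Suppose it contains none, and let $\Gamma\subset E_k\cap\Lambda_J$. Each point of $\Gamma$ lies in a heavy 1-cube. So for some $v<i$, its $v$-cube is heavy and its $(v+1)$-cube is not. An $(v+1)$-cube that is not heavy contains fewer than $H$ heavy $v$-cubes, each made of $\ell_v^d$ cubes of $\mathcal D_k$. Since $\ell_v^d\le\ell_v^{-1}\ell_{v+1}^\beta$,
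$$N_k(\Gamma)\le\sum_{v<i}H\ell_v^d\,N_{k+t_{v+1}}(\Gamma)\le\eta\max_{k<m\le J}L^{\beta(m-k)}N_m(\Gamma).$$
This is (4).

For any $k\le J$, (4) also holds trivially if $E_k\cap\Lambda_J=\emptyset$. Hence, for fixed $u_0\ge t_1$ and large $J$, the probability that (4) fails for some $k$ and $\Gamma$ is at most
$$\sum_{u=0}^{u_0-1}L^{du}\delta_{J-u}+\sum_{u\ge u_0}L^{-u/q}.$$
Let $J\to\infty$ and then $u_0\to\infty$. ∎

## 3. A bound for all self-avoiding paths

An *$R$-path* is a finite sequence of distinct points $x_0,x_1,\dots$ of $\Phi$ with $x_0\in\Lambda_0$ and $|x_{i+1}-x_i|\le R(\theta_{x_i}\Phi)$. We use the same letter for a path and its set of points.

**Proposition 4.** *Let $R$ be a light stopping radius. There are constants $C,\tau>0$ and events $G_n$ with $\mathbb P(G_n)\to1$ such that, on $G_n$, every $R$-path $x_0,\dots,x_{n-1}$ satisfies*
$$\#\{i<n:R(\theta_{x_i}\Phi)>r\}\le Cn\,r^{-\tau}\qquad\text{for all }r\ge1 .$$

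*Proof.* Let $\sigma=d/(p-1)<1$. The function $\phi(B_1)^{1/\sigma}$ is a stopping radius. It is light, because its $d$-th Palm moment is at most $\lambda^{-1}\mathbb E\,\Phi(B_2)^p<\infty$. Increasing $R$ only strengthens the assertion, so we may assume
$$\phi(B_1)\le R(\phi)^\sigma. \tag{6}$$

Choose $0<\beta<\gamma<1$ with $\tau:=\gamma-\beta-\sigma>0$. Choose an odd $L$ with $L^{1-\gamma}\ge2^{d+3}$, put $\eta=2^{-d-2}L^{-\gamma}$, and take $k_0$ from Lemma 3.

For $n\ge2$, let $J$ be the least integer with $L^{\gamma J}\ge L^{\gamma k_0}n$. Then $J>k_0$ and $L^{\gamma J}\le L^{\gamma(k_0+1)}n$. Let $G_n$ be the event that the conclusion of Lemma 3 holds and $E_{J-1}\cap\Lambda_J=\emptyset$. Since $L^d\delta_{J-1}\to0$, we have $\mathbb P(G_n)\to1$. The rest of the argument is deterministic on $G_n$.

**Step 1: a covering inequality.** For every $R$-path $\Gamma$ and every $k$,
$$N_{k+1}(\Gamma)\le2^d\Big(1+N_k(\Gamma\cap E_k)+\frac2LN_k(\Gamma)\Big). \tag{7}$$

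To see this, form the graph on the cubes of $\mathcal D_k$ that meet $\Gamma$, joining two cubes if their closures touch. In each component, consider the last point visited by the path. Unless it is the final point of the path, the step from it is longer than $L^k$, so it lies in $E_k$. Hence there are at most $1+N_k(\Gamma\cap E_k)$ components.

A component with $u$ cubes is covered by a walk of at most $2u$ cubes around a spanning tree. Any $L$ consecutive cubes of this walk meet at most $2^d$ cubes of $\mathcal D_{k+1}$. So the component meets at most $2^d(1+2u/L)$ cubes of $\mathcal D_{k+1}$. Summing over components gives (7).

**Step 2: few cubes are visited at every scale.** Let $\Gamma\subset\Lambda_J$ be an $R$-path with at most $n$ points. We show that
$$W:=\max_{k_0\le m\le J}L^{\gamma m}N_m(\Gamma)\le2^{d+1}L^{\gamma J}. \tag{8}$$

If the maximum is attained at $k_0$, then $W\le L^{\gamma k_0}n\le L^{\gamma J}$. Otherwise it is attained at some $k+1$ with $k_0\le k<J$. We have $N_k(\Gamma)\le WL^{-\gamma k}$. By (4) and $\beta<\gamma$,
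$$N_k(\Gamma\cap E_k)\le\eta\max_{k<m\le J}L^{\beta(m-k)}\,WL^{-\gamma m}\le\eta WL^{-\gamma k}.$$
Multiplying (7) by $L^{\gamma(k+1)}$ now gives
$$W\le2^dL^{\gamma J}+\big(2^d\eta L^\gamma+2^{d+1}L^{\gamma-1}\big)W\le2^dL^{\gamma J}+\tfrac12W .$$
This proves (8).

**Step 3: every $R$-path with $n$ points stays in $\Lambda_J$.** Suppose one leaves, and let $\Gamma$ be its initial segment before the first exit. No point of $\Gamma$ is in $E_{J-1}$. So every step from a point of $\Gamma$, including the exit step, joins equal or touching cubes of $\mathcal D_{J-1}$.

The path starts in the cube of index $0$ and exits into a cube whose index has norm at least $(L+1)/2$. Hence $N_{J-1}(\Gamma)\ge L/2$, and
$$W\ge\tfrac12L^{1-\gamma}L^{\gamma J}\ge2^{d+2}L^{\gamma J}.$$
This contradicts (8).

**Step 4: counting points with a large radius.** Let $\Gamma$ be an $R$-path with $n$ points. By Steps 2 and 3, $W\le C_1n$ for a constant $C_1$. Put $\Gamma_j=\Gamma\cap E_j$. This set is empty for $j\ge J-1$.

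Suppose $j\ge k_0$ and $\Gamma_j\ne\emptyset$. For $k_0\le k\le j$ we have $\Gamma_j\subset E_k$, so (4) applies to $\Gamma_j$ at each of these scales. Since $\eta<1$, the maximum of $L^{\beta m}N_m(\Gamma_j)$ over $k_0\le m\le J$ cannot be attained at any $m\le j$. Therefore
$$N_{k_0}(\Gamma_j)\le\max_{j<m\le J}L^{\beta m}N_m(\Gamma)\le C_1n\,L^{-(\gamma-\beta)j}.$$

By (6), a unit cube that meets $\Gamma_j\setminus\Gamma_{j+1}$ contains at most $L^{\sigma(j+1)}$ points of $\Phi$. Thus
$$\#(\Gamma_j\setminus\Gamma_{j+1})\le L^{dk_0}L^{\sigma(j+1)}N_{k_0}(\Gamma_j)\le C_2\,n\,L^{-\tau j}.$$
Summing gives $\#\Gamma_j\le C_3nL^{-\tau j}$ for all $j\ge k_0$. This is the assertion for $r\ge L^{k_0}$. Smaller $r$ are covered by enlarging $C$. ∎

## 4. Proof of Theorem 1

First note that $P_n\ll P_0$ for each $n$. Indeed, if $P_0(A)=0$, then almost surely no $x\in\Phi$ has $\theta_x\Phi\in A$.

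**Step 1: light stopping radii are uniformly tight.** We claim that every light stopping radius $\rho$ satisfies
$$\lim_{r\to\infty}\sup_n\mu_n(\rho>r)=0. \tag{9}$$

Replacing $\rho$ by $\max(\rho,R)$, we may assume $\rho\ge|f|$. Let $\Pi$ be the set of configurations in which the orbit of the origin under the point-shift is finite. On $\Pi$, the quantity $\rho^*=\sup_i\rho\circ T^i$ is a maximum of finitely many values, so it is $P_0$-a.s. finite there.

If $x\in\Phi\cap\Lambda_0$ and $\theta_x\Phi\notin\Pi$, the orbit of $x$ never repeats a point. Its first $n$ points therefore form a $\rho$-path. Proposition 4 for $\rho$ and the definition of $P_0$ give
$$\mu_n(\rho>r)\le P_0(\Pi\cap\{\rho^*>r\})+Cr^{-\tau}+\lambda^{-1}\mathbb E\big[\Phi(\Lambda_0)\mathbf 1_{G_n^c}\big].$$
The last term does not depend on $r$ and tends to $0$ as $n\to\infty$. For each fixed $n$, $\mu_n(\rho>r)\to0$ because $\mu_n\ll P_0$. This proves (9).

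**Step 2: uniform local absolute continuity.** For every $s$,
$$\lim_{\delta\to0}\ \sup\{\mu_n(A):n\ge1,\ A\in\mathcal F_s,\ P_0(A)\le\delta\}=0. \tag{10}$$

Otherwise there are $\varepsilon>0$, sets $A_m\in\mathcal F_s$ and integers $n_m$ with $P_0(A_m)\le2^{-m}$ and $\mu_{n_m}(A_m)\ge\varepsilon$. Put
$$\rho(\phi)=s+\sup\{m:\phi\in A_m\},\qquad \sup\emptyset=0 .$$
This is a stopping radius with an exponential tail, so it is light. But $\mu_{n_m}(\rho\ge m)\ge\varepsilon$ for all $m$, contradicting (9).

**Step 3: compactness.** By (10), the densities of the $\mu_n$ with respect to $P_0$ on $\mathcal F_s$ are uniformly integrable. Apply the Dunford–Pettis theorem for $s=1,2,\dots$ and diagonalize. Every subsequence then has a further subsequence along which these densities converge weakly in $L^1$ for every $s$.

The limits define consistent probability measures on the σ-fields $\mathcal F_s$, each absolutely continuous with respect to $P_0$. As a measurable space, $\mathbf N^0$ is the product of the standard Borel configuration spaces of $B_1$ and of the shells $B_{s+1}\setminus B_s$. So Kolmogorov's theorem extends these measures to a probability measure $Q$ on $\mathbf N^0$.

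Along the subsequence, $\int h\,d\mu_n\to\int h\,dQ$ for every $s$ and every bounded $\mathcal F_s$-measurable $h$. In particular the Laplace functionals converge, so $\mu_n\to Q$ weakly along it. Hence $(\mu_n)$ is relatively compact, and therefore tight. Applying the argument to a weakly convergent subsequence proves the absolute continuity and setwise convergence stated in (b).

To find an $f$-probability, choose compact sets $\mathcal K_m$ with $\sup_n\mu_n(\mathcal K_m^c)\le4^{-m}$, and let $V=\sum_{m\ge1}2^m\mathbf 1_{\mathcal K_m^c}$. Then $\int V\,d\mu_n\le1$ for all $n$, so $\int V\,dP_i\le2$ for infinitely many $i$. These $P_i$ form a tight family. This proves (a).

**Step 4: invariance.** Let $Q=\lim_j\mu_{n_j}$ and $\varepsilon(r)=\sup_n\mu_n(R>r)$. By (9), $\varepsilon(r)\to0$. Since $\{R>r\}\in\mathcal F_r$, we also have $Q(R>r)\le\varepsilon(r)$. In particular $Q(R<\infty)=1$.

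Let $A\in\mathcal F_s$. On $\{R\le r\}$, the vector $f$ is $\mathcal F_r$-measurable and lies in $B_r$. Hence
$$T^{-1}A\cap\{R\le r\}\in\mathcal F_{r+s}.$$
Setwise convergence on $\mathcal F_{r+s}$ gives
$$\limsup_j\big|\mu_{n_j}(T^{-1}A)-Q(T^{-1}A)\big|\le2\varepsilon(r).$$
Letting $r\to\infty$ shows that $\mu_{n_j}(T^{-1}A)\to Q(T^{-1}A)$.

On the other hand, $|\mu_n(T^{-1}A)-\mu_n(A)|\le1/n$ and $\mu_{n_j}(A)\to Q(A)$. So $T_*Q$ and $Q$ agree on the generating algebra $\bigcup_s\mathcal F_s$. This proves (b).

**Step 5: singularity.** We use the argument of [1, Lemma 2.15]. Let $U_n$ be the set of configurations in which the origin has a preimage of order $n$. Since $T^n\phi\in U_n$ for every $\phi$, invariance gives $Q(\bigcap_nU_n)=1$. Evaporation says that $P_0(\bigcap_nU_n)=0$. This proves (c). ∎

## 5. Proof of Theorem 2

Now $\Phi$ is Poisson with intensity 1, so $P_0$ is the law of $\Phi+\delta_0$. For $A\subset\mathbf N^0$, call $x\in\phi$ an *$A$-point* if $\theta_x\phi\in A$. We build a point-map that moves through rarer and rarer local patterns, and then choose the patterns so that they approximate $Q$.

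### 5.1 Patterns

Fix a metric on $\mathbf N^0$. Finite simple configurations with at least two points are dense in $\mathbf N^0$. Choose a sequence $(\psi_m)_{m\ge1}$ of them such that every tail of the sequence is dense.

**Lemma 5.** *There are numbers $S_1<S_2<\cdots$, pairwise disjoint events $O_m\in\mathcal F_{S_m}$ with $P_0(O_m)>0$, and a stopping radius $R_0$ with $\int R_0^d\,dP_0<\infty$, such that:*

*(i) every $\phi\in O_m$ is within distance $1/m$ of $\psi_m$ and satisfies $\phi(B_2)\ge\psi_m(B_1)$;*

*(ii) distinct $O_m$-points of a configuration are more than $S_m$ apart;*

*(iii) $R_0=S_m$ on $O_m$.*

*Proof.* Let $\psi$ be one of the $\psi_m$. Take $\varepsilon<1$ smaller than a quarter of the minimal spacing of $\psi$, and take $S$ with $\psi+B_\varepsilon\subset B_{S/2}$. Let $O(\psi,S,\varepsilon)$ be the event that $\phi$ has exactly one point in each cube $x+B_\varepsilon$, $x\in\psi$, and no other point in $B_S$. This event has positive probability. It lies in any prescribed neighbourhood of $\psi$ once $S$ is large and $\varepsilon$ is small.

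It also has the separation property (ii). Suppose $\phi$ and $\theta_y\phi$ both belong to it, where $y\in\phi\cap B_S$. The set $Z=\phi\cap B_S$ lies in $B_{S/2}$, so $Z\subset y+B_S$. Counting points gives $Z=\phi\cap(y+B_S)$. The barycentres of $Z$ and $Z-y$ are then both within $\varepsilon$ of that of $\psi$, so $|y|\le2\varepsilon$. The nonzero points of $Z$ have norm greater than $3\varepsilon$, so $y=0$.

Let $\Delta(\phi)$ be the distance from the origin to the nearest other point. This is a stopping radius. Under $P_0$ its law has no atoms and has all moments. On $O(\psi,S,\varepsilon)$ it is within $\varepsilon$ of $\Delta(\psi)$.

Inductively choose $S_m$ large and then $\varepsilon_m$ small, and write
$$O_m^*=O(\psi_m,S_m,\varepsilon_m),\qquad I_m=[\Delta(\psi_m)-\varepsilon_m,\ \Delta(\psi_m)+\varepsilon_m].$$
We can arrange that $O_m^*$ satisfies (i) and that
$$P_0(\Delta\in I_m)\le2^{-m}\min\{S_m^{-d},P_0(O_1^*),\dots,P_0(O_{m-1}^*)\}.$$
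With $\sup\emptyset=0$, define
$$O_m=O_m^*\cap\Big\{\Delta\notin\bigcup_{j>m}I_j\Big\},\qquad R_0=\max\big(\Delta,\ \sup\{S_m:\Delta\in I_m\}\big).$$

The events $O_m$ are disjoint, and $P_0(O_m)\ge P_0(O_m^*)/2$. They lie in $\mathcal F_{S_m}$ because $\Delta\le S_m$ on $O_m^*$. The map $R_0$ is a function of $\Delta$ and is at least $\Delta$, so it is a stopping radius. It satisfies (iii), and $\int R_0^d\,dP_0\le\int\Delta^d\,dP_0+1$. ∎

By (ii), a half-open cube of side $S_m$ contains at most one $O_m$-point. So for every Borel set $A\subset O_m$,
$$\mathbb P(\text{such a cube contains an }A\text{-point of }\Phi)=S_m^d\,P_0(A). \tag{11}$$
In particular $S_m^dP_0(O_m)\le1$.

### 5.2 The point-map

Let $k_0\ge0$. Call a sequence $(m_k)_{k\ge k_0}$ *admissible* if $P_0(O_{m_k})\ge2^{1-dk}$ for all $k$. Fix such a sequence; it will be specified in Section 5.4. By (11), $S_{m_k}\le2^k$.

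For each $m$ we have $\sum_{k:\,m_k=m}2^{-dk}\le P_0(O_m)$. Also, $P_0$ restricted to $\mathcal F_{S_m}$ has no atoms in $O_m$. So we can choose pairwise disjoint events
$$A_k\subset O_{m_k},\qquad A_k\in\mathcal F_{S_{m_k}},\qquad P_0(A_k)=2^{-dk}.$$

Define the *rank* $\kappa$ to be $k$ on $A_k$. Outside $\bigcup_kA_k$, let $\kappa=\inf\{k\ge k_0:R_0\le2^k\}$.

By (iii), $\{\kappa=k\}\subset\{R_0\le2^k\}$. Moreover, each set $A_j\cap\{R_0\le2^k\}$ is either empty or equal to $A_j$ with $S_{m_j}\le2^k$. Together with Markov's inequality for $R_0^d$, this gives
$$\{\kappa=k\}\in\mathcal F_{2^k},\qquad P_0(\kappa=k)\le C2^{-dk},\qquad P_0(\kappa=\infty)=0. \tag{12}$$

For a simple configuration $\phi$ of finite rank $k$, define $f(\phi)$ in two stages.

1. Put $j=k+1$ if the box $(2^k,2^k+\ln 2]\times[0,1]^{d-1}$ contains no point of $\phi$. Otherwise put $j=k+2$.
2. Let $f(\phi)$ be the lexicographically first $A_j$-point of $\phi$ in the half-tube
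$$Z_k=[2^{k+4},\infty)\times[0,2^{k+4})^{d-1},$$
and put $R(\phi)=2|f(\phi)|$.

If $\kappa=\infty$, or if there is no such point, put $f=0$ and $R=\infty$. For a non-simple configuration, define $\kappa$, $f$ and $R$ through its support.

*$R$ is a stabilization radius.* On $\{\kappa=k,\ R\le r\}$ we have $r\ge2^{k+5}$, so the rank and the choice of $j$ are determined in $B_r$. For $y\in Z_k$ we have $|y|=y_1$. If $y_1\le r/2$, whether $y$ is an $A_j$-point is determined in $y+B_{2^{k+2}}\subset B_r$. So both $\{R\le r\}$ and $f\mathbf 1_{\{R\le r\}}$ are $\mathcal F_r$-measurable.

*The tail of $R$.* Fix $k$ and $j\in\{k+1,k+2\}$, and write $S=S_{m_j}\le2^j$. Tile $Z_k$ by cubes of side $2^{k+4}$. Each tile contains at least $(2^j/(2S))^d$ disjoint half-open cubes of side $3S$.

For each of these smaller cubes, consider the event that its central cube of side $S$ contains an $A_j$-point. By (11) it has probability $S^d2^{-dj}$. It is determined inside the cube of side $3S$. Under $P_0$, these events are therefore independent of each other and of $\mathcal F_{2^k}$.

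The probability that all of them fail in the first $u$ tiles is at most $e^{-u/2^d}$. A union bound over the two values of $j$ gives
$$P_0\big(\kappa=k,\ R>(u+1)2^{k+5}\big)\le2P_0(\kappa=k)\,e^{-u/2^d},\qquad u=0,1,\dots$$
By (12), for some $c>0$,
$$P_0(R>r)\le C\sum_k2^{-dk}e^{-cr2^{-k}}=Cr^{-d}\sum_k(r2^{-k})^de^{-cr2^{-k}}=O(r^{-d}).$$

*Evaporation and solutions of (1).* We have $\kappa\circ T\ge\kappa$ everywhere, with strict inequality on $\{R<\infty\}$. Almost surely $R$ is finite at every point of the configuration. So the origin has no preimage of order greater than $\kappa-k_0$, and $f$ is evaporating.

Under any solution of (1), $\arctan(\kappa\circ T)$ and $\arctan\kappa$ have the same integral. Hence $\kappa\circ T=\kappa$, and so $R=\infty$, almost surely under that solution.

### 5.3 The rank along the orbit

Work under $P_0$. Let $X_n$ be the $n$-th image of the origin, and let $K_n=\kappa(T^n\phi)$. By construction,
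$$T^n\phi\in A_{K_n}\qquad(n\ge1). \tag{13}$$
We claim that the increments $K_{n+1}-K_n$ are i.i.d., uniform on $\{1,2\}$, and independent of $K_0$.

Let $\mathcal H_t$ be generated by the configuration in the half-space $\{x_1\le t\}$, and put $t_n=(X_n)_1+2^{K_n}$. We check by induction that $t_n$ is a stopping time and that $(X_i,K_i)_{i\le n}$ is $\mathcal H_{t_n}$-measurable.

For $n=0$ this follows from (12). Given the claim for $n$, the value $j=K_{n+1}$ is known by time $t_n+1$. Whether a point $y$ is an $A_j$-point is known by time $y_1+2^j$. So the first $A_j$-point in $X_n+Z_{K_n}$ is identified by time $t_{n+1}$, which is at least $t_n+1$. This completes the induction.

By the strong Markov property, the configuration to the right of $t_n$ is Poisson, conditionally on $\mathcal H_{t_n}$. The box tested at step $n$ lies in that region, is $\mathcal H_{t_n}$-measurable, and has volume $\ln2$. It is therefore empty with conditional probability $1/2$. This proves the claim, and so
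$$P_0(K_0=k,\ K_n=k+n+j)=P_0(\kappa=k)\binom nj2^{-n}. \tag{14}$$

### 5.4 Choosing the patterns

Every tail of $(\psi_m)$ is dense. So there are finitely supported probability measures $\nu_i$ on $\{m:m\ge i\}$ such that
$$\sum_m\nu_i(m)\,\delta_{\psi_m}\to Q\quad\text{weakly}.$$
Choose $k_0$ large, and a nondecreasing sequence $i(k)\to\infty$ growing so slowly that $P_0(O_m)\ge2^{1-dk}$ whenever $k\ge k_0$ and $\nu_{i(k)}(m)>0$.

On an auxiliary probability space, sample the $m_k$ independently with laws $\nu_{i(k)}$. Every realization is admissible. Fix a countable convergence-determining family of bounded Lipschitz functions $h$ on $\mathbf N^0$, and put
$$Y_{n,k}(h)=\sum_{j=0}^n\binom nj2^{-n}\,h(\psi_{m_{k+n+j}}).$$

For fixed $k$ and $h$, the mean of $Y_{n,k}(h)$ tends to $\int h\,dQ$. The squares of the binomial weights sum to $O(n^{-1/2})$. By Hoeffding's inequality, a deviation of size $\varepsilon$ from the mean has probability at most $2e^{-c\sqrt n}$, where $c=c(\varepsilon,h)>0$. By Borel–Cantelli, we can fix a realization $(m_k)$ such that $Y_{n,k}(h)\to\int h\,dQ$ for all $k$ and all $h$ in the family.

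Let $f$ be the point-map built from this deterministic sequence. By (13) and Lemma 5(i), $T^n\phi$ is within distance $1/i(k_0+n)$ of $\psi_{m_{K_n}}$. By (14) and dominated convergence,
$$\int h\,dP_n=\sum_kP_0(\kappa=k)\,Y_{n,k}(h)+o(1)\longrightarrow\int h\,dQ .$$
Thus $P_n\to Q$.

For the second assertion, let $\nu_i$ instead be the point mass at an index $m\ge i$ with $\psi_m(B_1)\ge i$. By (13) and Lemma 5(i), $P_n$ is concentrated on $\{\phi:\phi(B_2)\ge i(k_0+n)\}$ for $n\ge1$. Since $i(k_0+n)\to\infty$, no subsequence of $(P_n)$ or of $(\mu_n)$ is tight. ∎

## 6. Examples and scope

**Determinantal processes.** Let $\Phi$ be a stationary determinantal process with a Hermitian, locally trace class kernel $K$. Poinas, Delyon and Lavancier [11, Corollary 4.2] bound the left side of (2) by the product of the volumes of the two sets times $\sup_{\|x-y\|_2\ge t}|K(x,y)|^2$. Counts in bounded sets have all moments. So $\Phi$ is rapidly mixing whenever $|K(x,y)|$ decays faster than every power of $|x-y|$. This includes the Ginibre process.

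**Strip and directional point-maps.** The strip map chooses the leftmost point in $(0,\infty)\times[-1,1]^{d-1}$. A directional map chooses the Euclidean-nearest point in a fixed open cone or half-space containing $e_1$. Ties are broken lexicographically, and $f=0$ if there is no candidate. In [1] these maps were treated for the planar Poisson process.

**Corollary 6.** *The conclusions of Theorem 1 hold for the strip and directional point-maps on every rapidly mixing point process, in every dimension.*

*Proof.* Take $R=\max(1,\|f\|_2)$, with $R=\infty$ if there is no candidate. Suppose $r$ is large and some $x\in\Phi\cap\Lambda_0$ has $R(\theta_x\Phi)>r$. Then the cubes $\Lambda_0+je_1$ with $j_0\le j\le r/2$ are all empty, where $j_0$ is a constant.

Keep of order $\sqrt r$ of these cubes, at mutual distance at least $\sqrt r$. Each is empty with the same probability, which is less than 1. By (2), the probability that all are empty decays faster than every power of $r$. By Cauchy–Schwarz, so does $P_0(R>r)$. ∎

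**Some mixing assumption is needed.** Let $d\ge2$, and choose i.i.d. uniform arrows $e(z)\in\{e_1,e_2\}$ for $z\in\mathbb Z^d$. In each coordinate plane they form coalescing simple random walks. As is classical, the length $h(z)$ of the longest directed path ending at $z$ is almost surely finite.

Choose a positive integer-valued function $g\uparrow\infty$ such that $g(h(0))$ has all moments. Replace each $z$ by $g(h(z))+1$ equally spaced points from $z$ to $z+e(z)/10$, and apply a uniform random translation.

The rule that sends every point of the cluster at $z$ to $z+e(z)$ has a bounded stabilization radius. Along each orbit $h$ increases, so the cluster sizes tend to infinity. Hence neither $(P_n)$ nor $(\mu_n)$ has a limit point.

**Scope.** The proof of Theorem 1 uses (2) for only one exponent $M=M(d,b,p)$, so polynomial mixing of that order suffices. The theorem does not assert that the limit point $Q$ is unique. Optimality is claimed for the tail condition (3), not for the mixing rate or the moment $p$.
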